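\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{The lower tail of the largest eigenvalue of\\ deformed Gaussian and Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the lower tail large deviation rate function of the largest eigenvalue of real and complex Wishart matrices with arbitrary population spectrum, and of GOE and GUE matrices with an arbitrary additive deformation. In the complex case, which includes inhomogeneous exponential last passage percolation, we obtain the probability itself, with its multiplicative constant and with an error bound that is uniform in the dimensions and in all parameters. As applications, we determine the order of the phase transition at the spectral edge, which is not always three, and the left tail of the law that governs products of random matrices in the critical regime.
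\end{abstract}

\section{Introduction and main results}

The largest eigenvalue of an $n\times n$ Gaussian random matrix has two different tails. To make it atypically large, one moves a single eigenvalue, at a cost exponential in $n$. To make it atypically small, one moves a positive fraction of the spectrum, at a cost exponential in $n^2$. For rotation invariant ensembles, both costs follow from the Coulomb gas description of the eigenvalues. This description is lost when one adds a deterministic matrix of full rank, or when the population covariance of a Wishart matrix is not scalar. The upper tail is by now understood in these models too, but to our knowledge no formula for the lower tail has been proved.

We solve this problem by means of the idea that Claeys and Mauersberger \cite{CM} applied to the log-Gamma polymer: the lower tail is computed from a Riemann-Hilbert (RH) problem and a $g$-function that live in the Laplace dual variable, instead of the variable of the particles.

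\paragraph{Definition of the model.}
Fix integers $n\geq1$, $m\geq0$ and a number $t\geq0$, with $(m,t)\neq(0,0)$. Fix also real numbers $a_1,\ldots,a_n,b_1,\ldots,b_m$ with $a_i<b_j$ for all $i,j$. Matrices are real if $\beta=1$ and complex if $\beta=2$. Let $G$ be self-adjoint of size $n$, with density proportional to $e^{-\frac\beta4\tr G^2}$. Let $X$ be an independent $n\times m$ matrix with independent centered Gaussian entries, circular if $\beta=2$, such that $\mathbb E|X_{ij}|^2=1/(b_j-a_i)$. With $A=\diag(a_1,\ldots,a_n)$, we set
\begin{equation}\label{model}
H=tA+\sqrt t\,G+XX^*,\qquad Q_\beta(s)=\mathbb P(\lambda_{\max}(H)\leq s).
\end{equation}
There are two main cases.
\begin{itemize}
\item[(G)] If $m=0$ and $t=n$, then $H/n=A+G/\sqrt n$ is the deformed GOE or GUE.
\item[(W)] If $t=0$, then $H$ is a generalized Wishart matrix. The choice $b_j=0$, $a_i=-1/\ell_i$ gives the Wishart matrix of $m$ samples with population eigenvalues $\ell_1,\ldots,\ell_n$.
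\end{itemize}
In case (W) with $\beta=2$, $\lambda_{\max}(H)$ is distributed as the last passage time across an $n\times m$ grid with independent exponential weights of rates $b_j-a_i$, see \cite{BP,DW}.

\paragraph{Known asymptotic results.}
Upper tail rate functions were obtained by Ma\"ida \cite{Maida} for rank one deformations, by McKenna \cite{McK} in case (G), by Husson and McKenna \cite{HM} for general population covariance, and by Emrah and Janjigian \cite{EJ} for inhomogeneous last passage percolation.

The lower tail rate function is known explicitly when all $a_i$ are equal and all $b_j$ are equal \cite{J,BDG,DM,VMB}. In that setting there are also finer expansions \cite{BEMN}. For instance, Dea\~no and Simm \cite{DS} proved for the GUE that
\begin{equation}\label{DS}
\log\mathbb P(\lambda_{\max}(G)\leq0)=-\frac{n^2}{2}\log3-\frac{\log n}{12}+\frac{\log3}{8}-\frac{\log2}{6}+\zeta'(-1)+o(1),
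\end{equation}
where $\zeta$ is the Riemann zeta function. These rate functions vanish cubically at the spectral edge. This is the third order phase transition reviewed in \cite{MS}. For general parameters, the work of Guionnet and Zeitouni \cite{GZ} leads to a variational problem over probability measures. Its functional contains the limit of a spherical integral, which is itself only known as the value of a variational problem.

A related question concerns products of $M$ complex Ginibre matrices of size $N$, in the critical regime $M/N\to\gamma\in(0,\infty)$. After centering, the logarithm of the largest squared singular value converges to the law \cite{ABK,LWW}
\begin{equation}\label{crit}
\begin{gathered}
Q^{\rm crit}_\gamma(s)=\det(1-K_\gamma)_{L^2(s,\infty)},\\
K_\gamma(x,x')=\int_{\mathcal C}\frac{dz}{2\pi i}\int_{1+i\R}\frac{dw}{2\pi i}\,
\frac{\Gamma(z)}{\Gamma(w)}\frac{e^{\gamma(w^2-z^2)/2-wx+zx'}}{w-z},
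\end{gathered}
\end{equation}
where $\mathcal C$ surrounds $(-\infty,0]$ counterclockwise at distance $1/2$. Berezin and Strahov \cite{BS} characterized this law by a RH problem and found its right tail. We know of no previous result on its left tail.

\paragraph{Main results.}
The formulas depend on $t$ and on two finite, compactly supported measures $\mu\neq0$ and $\nu$, with $(\nu,t)\neq(0,0)$ and
\[a_+:=\max\supp\mu<b_-:=\min\supp\nu .\]
We put $b_-=+\infty$ if $\nu=0$. Write $\rho=\mu+\nu$ and
\[
\xi(z)=tz+\int\frac{d\rho(x)}{|x-z|},\qquad s_*=\inf_{a_+<z<b_-}\xi(z),\qquad
s_-=\begin{cases}0,&t=0,\\-\infty,&t>0.\end{cases}
\]
For $s_-<s<s_*$, let $p=u+iv$ be the point with $v>0$ that solves
\begin{equation}\label{endpoint}
\Phi(p):=tu+\int\frac{d\rho(x)}{|x-p|}=s,\qquad
\Psi(p):=\frac{tv^2}{2}+\nu(\R)-\mu(\R)-\int\frac{x-u}{|x-p|}\,d\rho(x)=0.
\end{equation}
Proposition \ref{prop:p} shows that it exists and is unique. Define $\theta(x)\in(0,\pi)$ by $x=u+v\cot\theta(x)$, and let
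\[
\tau(x)=\cot\frac{\theta(x)}2\quad\text{on }\supp\mu,\qquad \tau(x)=-\tan\frac{\theta(x)}2\quad\text{on }\supp\nu .
\]
With the kernel
\[
k(\tau,\tau')=\log(1+\tau\tau')-\tau\tau'+\frac{(\tau\tau')^2}{2}+\frac{(\tau\tau')^3-\frac12(\tau\tau')^4}{(1+\tau^2)(1+\tau'^2)},
\]
we set
\begin{equation}\label{F}
F(s)=\frac12\iint k(\tau(x),\tau(x'))\,d(\mu-\nu)(x)\,d(\mu-\nu)(x').
\end{equation}
The argument of the logarithm is positive because $a_+<b_-$. Finally, let
\[
\Lambda=\int\sin^3\theta\,d\rho,\qquad \Omega=\Big|tv^2+\int e^{i\theta}\sin^2\theta\,d\rho\Big|\geq\Lambda .
\]

\begin{theorem}\label{thm:sharp}
There are absolute constants $C,\Lambda_0$ with the following property. Consider \eqref{model} with $\beta=2$ and any values of the parameters, and let $\mu=\sum_i\delta_{a_i}$, $\nu=\sum_j\delta_{b_j}$. For every $s\in(s_-,s_*)$ such that $\Lambda\geq\Lambda_0$,
\[
\Big|\log Q_2(s)+F(s)+\frac1{12}\log\frac\Omega4-\zeta'(-1)\Big|\leq\frac C\Lambda .
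\]
\end{theorem}

Nothing is assumed about outliers, gaps or regularity of the spectrum. In the large deviation regime, $\Lambda$ is of order $n$, and we obtain the rate function for both symmetry classes.

\begin{theorem}\label{thm:ldp}
Let $\beta\in\{1,2\}$, and let $n\to\infty$ in case {\rm(G)} or {\rm(W)}. Suppose that the $a_i$ and the $b_j$ stay in two fixed disjoint compact intervals, and that $\frac1n\sum\delta_{a_i}\to\mu$ and $\frac1n\sum\delta_{b_j}\to\nu$ weakly, with $\nu\neq0$ in case {\rm(W)}. Define $F$ from $\mu,\nu$, using $t=1$ in case {\rm(G)} and $t=0$ in case {\rm(W)}, and put $F(s)=0$ for $s\geq s_*$. Then
\[
\lim_{n\to\infty}\frac{-1}{n^2}\log\mathbb P\big(\lambda_{\max}(H/n)\leq s\big)=\frac\beta2F(s),\qquad s>s_-.
\]
Moreover, if $v(s)$ denotes the imaginary part of the solution of \eqref{endpoint},
\begin{equation}\label{Fint}
F(s)=\frac14\int_s^{s_*}(y-s)\,v(y)^2\,dy>0,\qquad s_-<s<s_*.
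\end{equation}
\end{theorem}

\begin{corollary}\label{cor:order}
In Theorem \ref{thm:ldp}, let $s\uparrow s_*$.
\begin{enumerate}
\item If $\xi$ attains its infimum at $z_*\in(a_+,b_-)$, then $F(s)\sim(s_*-s)^3/(6\xi''(z_*))$.
\item In case {\rm(G)}, suppose that near $a_+$ the measure $\mu$ has a density asymptotic to $c_0(a_+-x)^\kappa$, with $c_0>0$ and $\kappa>1$, and that $\chi:=1-\int(a_+-x)^{-2}d\mu(x)>0$. Then
\[F(s)\sim\frac{c_0\,(s_*-s)^{\kappa+3}}{(\kappa+1)(\kappa+2)(\kappa+3)\chi^{\kappa+2}}.\]
\end{enumerate}
\end{corollary}

Because the constants in Theorem \ref{thm:sharp} do not depend on the dimension, the theorem also applies to limit laws with infinitely many particles.

\begin{theorem}\label{thm:crit}
Fix $\gamma>0$ and write $\sigma=1+\frac\gamma2+\log\gamma-s$. As $s\to-\infty$,
\[
\log Q^{\rm crit}_\gamma(s)=-\frac{\sigma^3}{6\gamma^2}+\frac{\sigma}{24}-\frac18\log\sigma+\frac1{12}\log\gamma+\zeta'(-1)+O(\sigma^{-1/2}).
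\]
\end{theorem}

\begin{remark}
Three known results, none of which enters the proof, serve as checks.
\begin{itemize}
\item For $t=0$, $m=n$, $b_j=-a_i=\frac12$ and $s=4ny$, formula \eqref{F} gives the Laguerre rate function $F=n^2(-\frac{y^2}2+2y-\frac32-\log y)$ of \cite{J,VMB}.
\item For $m=0$, $A=0$ and $s=0$, we find $\tau^2=2$, $F=\frac{n^2}2\log3$ and $\Omega=16n/3^{3/2}$. This gives \eqref{DS}.
\item Near an edge as in Corollary \ref{cor:order}(1), we have $\Omega\sim\Lambda\sim(2|x|)^{3/2}$ and $F\sim|x|^3/12$ in the Tracy-Widom variable $x$. Substituting these in Theorem \ref{thm:sharp} gives the tail $2^{1/24}e^{\zeta'(-1)}|x|^{-1/8}e^{-|x|^3/12}$ proved in \cite{DIK}.
\end{itemize}
\end{remark}

\begin{remark}
For real matrices we obtain only the leading order. An analogue of Theorem \ref{thm:sharp} for $\beta=1$ is not proved here.
\end{remark}

\paragraph{Methodology.}
For $\beta=2$, the eigenvalues of $H$ have a double contour correlation kernel of the type studied in \cite{CC}. Building on \cite{BC,CGS}, Claeys and Mauersberger \cite{CM} express the gap probability of such a kernel through a $2\times2$ RH problem in the integration variable. In the lower tail the two contours merge along a band, and the $g$-function of the band gives the rate. We follow this scheme. The unproved ansatz of \cite{CM} plays no role here.

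In \cite{CM}, a symmetry places the band on a straight line, and the signs of the phase are controlled by perturbing an explicit case. Neither argument is available for arbitrary $a_i,b_j$. Our main observation is that the derivative of the phase is a square root times the Cauchy transform of a \emph{positive} measure. As a result, one fixed system of contours works for all parameters, and all estimates depend on $\Lambda$ alone. To find the constant, we deform the parameters to a point where the determinant is known exactly, as was done in \cite{DIK}. We choose a path along which $p$ is fixed and $\Lambda$ increases.

The shape of our formula is that of the formal one-cut genus expansion of matrix models with logarithmic potentials \cite{ChM,ACKM}. Our RH problem also describes rational interpolation of the exponential function, which was analyzed in \cite{CW} for interpolation points of size $O(n^{1-\epsilon})$.

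Section \ref{sec:RH} contains the RH characterization, and Sections \ref{sec:SD} and \ref{sec:par} contain its analysis. The three theorems are proved in Sections \ref{sec:sharp}, \ref{sec:ldp} and \ref{sec:crit}.

\section{RH characterization of the distribution function}\label{sec:RH}

We first treat $\beta=2$, $t=0$, $m=n$ and $s>0$. The other cases of Theorem \ref{thm:sharp} will follow by taking limits. Write $(x_1,\ldots,x_{2n})=(a_1,\ldots,a_n,b_1,\ldots,b_n)$, let $\Gamma$ be a counterclockwise circle around these points, and set
\[
\Pi(z)=\prod_{j=1}^{2n}(z-x_j),\qquad w(z)=\frac{e^{sz}}{\Pi(z)},\qquad
D=\det\Big(\frac1{2\pi i}\oint_\Gamma z^{j+l}w(z)\,dz\Big)_{j,l=0}^{n-1}.
\]

\begin{lemma}\label{lem:hankel}
We have $Q_2(s)=|D|\,e^{-s\sum_jb_j}\prod_{i,j}(b_j-a_i)$. In particular, $D\neq0$.
\end{lemma}
\begin{proof}
By continuity we may take the $x_j$ distinct. Two applications of the Harish-Chandra formula show that the eigenvalue density of $XX^*$ on $(0,\infty)^n$ is proportional to $\det(e^{a_i\lambda_l})\det(e^{-b_j\lambda_l})$, see \cite{BP}. By the Andr\'eief identity,
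\[
Q_2(s)=e^{-s\sum_j b_j}\det\Big(\frac{e^{sb_j}-e^{sa_i}}{b_j-a_i}\Big)\Big/\det\Big(\frac1{b_j-a_i}\Big).
\]
The entries in the numerator equal $\frac1{2\pi i}\oint_\Gamma w(z)\prod_{l\neq i}(z-a_l)\prod_{l\neq j}(z-b_l)\,dz$. Hence that determinant is $\pm D$ times the Vandermonde determinants of the $a_i$ and of the $b_j$. These cancel against the Cauchy determinant in the denominator.
\end{proof}

\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(Y1)] $Y:\C\setminus\Gamma\to\C^{2\times2}$ is analytic.
\item[(Y2)] $Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix}$ on $\Gamma$, where $+$ denotes the inner side.
\item[(Y3)] $Y(z)=(I+Y_1/z+O(z^{-2}))z^{n\sigma_3}$ as $z\to\infty$.
\end{itemize}
Here $\sigma_3=\diag(1,-1)$, and we will also use $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $D\neq0$, the problem has a unique solution \cite{FIK,Deift}. Its first column is a polynomial vector $\mathbf p$. Its second column is $\mathbf q/\Pi$ outside $\Gamma$, for a polynomial vector $\mathbf q$, and $(\mathbf q+e^{sz}\mathbf p)/\Pi$ inside $\Gamma$. Thus $(\mathbf p,\mathbf q)=z^n(I+O(1/z))$, and the entire vectors
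\[
\mathbf a=e^{sz/2}\mathbf p,\qquad \mathbf b=e^{-sz/2}\mathbf q,\qquad \mathbf e=\mathbf a+\mathbf b
\]
are such that $\mathbf e/\Pi$ is entire too.

\begin{remark}
Let $\Pi_a=\prod(z-a_i)$, $\Pi_b=\prod(z-b_j)$ and $W=\Pi_a/\Pi_b$. The matrix $(\mathbf p/\Pi_b,\mathbf q/\Pi_a)$ tends to $I$ at infinity. Its poles at the $b_j$ are removed by a lower triangular factor with entry $e^{-sz}W$, and those at the $a_i$ by an upper triangular factor with entry $e^{sz}/W$. Up to conjugation by $\sigma_3$, these are the jumps in \cite[Section 2]{CM}. So (Y1)--(Y3) is the problem of \cite{CM} with denominators cleared, which makes it symmetric in all $2n$ parameters.
\end{remark}

\begin{proposition}[Differential identities]\label{prop:diff}
We have
\[\partial_s\log D=-(Y_1)_{11},\qquad \partial_{x_j}\log D=-(Y^{-1}Y')_{11}(x_j).\]
\end{proposition}
\begin{proof}
For the derivative $\partial$ in any parameter, Jacobi's formula and the Christoffel-Darboux identity give $\partial\log D=\frac1{2\pi i}\oint_\Gamma(Y^{-1}Y')_{21}\,\partial w\,dz$. By (Y2),
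\[w\,(Y^{-1}Y')_{21}=(Y_-^{-1}Y_-')_{11}-(Y_+^{-1}Y_+')_{11}.\]
Multiply by $\partial_s\log w=z$ or by $\partial_{x_j}\log w=1/(z-x_j)$ and take residues, using that $(Y^{-1}Y')_{11}=n/z-(Y_1)_{11}/z^2+O(z^{-3})$ at infinity.
\end{proof}

\section{Steepest descent analysis}\label{sec:SD}

We apply the Deift-Zhou method \cite{DZ,Deift} in two steps, $Y\mapsto S\mapsto R$.

\subsection{The endpoints of the band}

In this subsection $\mu,\nu,t$ are general. Write $r=|x-p|$, and put $d=u-x$ on $\supp\mu$ and $d=x-u$ on $\supp\nu$. Then
\begin{equation}\label{rd}
|\tau|=\frac{r-d}{v},\qquad \frac{2\tau^2}{1+\tau^2}=1-\frac dr=\frac{v^2}{r(r+d)},\qquad
\Psi=\frac{tv^2}2-\int\Big(1-\frac dr\Big)d(\mu-\nu).
\end{equation}

\begin{proposition}\label{prop:p}
For $s\in(s_-,s_*)$, the system \eqref{endpoint} has exactly one solution with $v>0$, and for other $s$ it has none. The solution is smooth in $s$. As $s\uparrow s_*$, it converges to the minimizer of $\xi$ on $[a_+,b_-]$.
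\end{proposition}
\begin{proof}
Differentiation gives
\begin{equation}\label{CR}
\Psi_u=-v\Phi_v=\int\frac{v^2}{r^3}\,d\rho>0,\qquad \Psi_v=v\Phi_u .
\end{equation}
As $u$ runs through $\R$, $\Psi$ increases from $tv^2/2-2\mu(\R)$ to $tv^2/2+2\nu(\R)$. The set $\Psi=0$ is therefore a smooth graph $u=u(v)$ over $0<v<v_{\max}=2\sqrt{\mu(\R)/t}$, where $v_{\max}=\infty$ if $t=0$. Along it,
\[\frac{d\Phi}{dv}=\frac{\Phi_u^2+\Phi_v^2}{\Phi_v}<0.\]
As $v\to v_{\max}$ we have $\Phi\to s_-$. Indeed, $0<\Phi\leq\rho(\R)/v$ if $t=0$, and $u(v)\to-\infty$ if $t>0$.

Next we show that $\Phi\leq s_*$ on the graph. For every $y>0$,
\[
\frac1y+\frac{2y}{r(r+d)}\geq\frac{\sqrt{8r(r+d)}}{r(r+d)}\geq\frac{r+3d}{r(r+d)}.
\]
The last step is trivial if $r+3d\leq0$, and otherwise it follows from $8r(r+d)-(r+3d)^2=(r-d)(7r+9d)$. Hence $\frac1r\leq\frac1y+\frac{2(y-d)}{r(r+d)}$. Take $y=|x-z|$ with $z\in(a_+,b_-)$. Then $y-d$ equals $z-u$ on $\supp\mu$ and $u-z$ on $\supp\nu$. Integrating against $\rho$ and using $\Psi=0$, we get $\Phi(p)\leq\xi(z)$.

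Finally let $v\to0$, and let $u_0\in[-\infty,\infty]$ be a limit point of $u(v)$. If $u_0<a_+$, the $\mu$-integral in \eqref{rd} stays away from $0$ while the other terms of $\Psi$ tend to $0$, which is impossible. Likewise $u_0\leq b_-$. If $\nu=0$, then $u_0$ is finite because $tu\leq\Phi\leq s_*$. Fatou's lemma gives $s_*\geq\lim\Phi\geq\xi(u_0)\geq s_*$. So $\Phi\to s_*$, and $u_0$ is the minimizer of the strictly convex function $\xi$.
\end{proof}

These monotonicity properties also give a stability statement that we will use several times. Suppose that the functions $\Phi-s$ and $\Psi$ of a sequence of data converge, locally uniformly in the upper half plane, to those of a system \eqref{endpoint} with solution $p$. By the intermediate value theorem, the approximating systems are eventually solvable, and their solutions tend to $p$.

\subsection{Construction of the $g$-function}

We return to $t=0$, $m=n$. The substitution $x_j\mapsto(x_j-u)/v$, $s\mapsto vs$ changes neither $Q_2(s)$ nor the angles $\theta_j=\theta(x_j)$. We may thus assume that $p=i$, so that
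\begin{equation}\label{norm}
x_j=\cot\theta_j,\qquad \sum_j\sin\theta_j=s,\qquad \sum_j\cos\theta_j=0 .
\end{equation}
From here to the end of Section \ref{sec:sharp}, the constants $c,C>0$ are absolute, and so are those implied in estimates involving $\Lambda$.

Let $q(z)=(z^2+1)^{1/2}$, cut along $[-i,i]$ with $q(z)\sim z$ at infinity. The function $\omega=z+q(z)$ maps the cut plane onto $|\omega|>1$. With $\mathsf s_j=\sin\frac{\theta_j}2$ and $\mathsf c_j=\cos\frac{\theta_j}2$, we have
\begin{equation}\label{factor}
(\mathsf s_j\omega-\mathsf c_j)(\mathsf c_j\omega+\mathsf s_j)=\omega\,(z-x_j)\sin\theta_j .
\end{equation}
Define
\[
E_1=e^{sq/2}\omega^{-n}\prod_{j=1}^{2n}(\mathsf s_j\omega-\mathsf c_j),\qquad
E_2=(-1)^ne^{-sq/2}\omega^{-n}\prod_{j=1}^{2n}(\mathsf c_j\omega+\mathsf s_j),\qquad e^{\phi}=\frac{E_1}{E_2}.
\]
Crossing the cut replaces $(q,\omega)$ by $(-q,-1/\omega)$, which exchanges $E_1$ and $E_2$. So $g=\log E_1$ satisfies $g_++g_-=\log\Pi+\text{const}$ on the band $[-i,i]$, and it is our $g$-function. The zeros of $E_1$ are the positive $x_j$, and those of $E_2$ are the negative $x_j$. We have $e^{\phi(\pm i)}=1$. Furthermore,
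\begin{equation}\label{oneatom}
\frac d{dz}\Big(q\sin\theta_j+\log\frac{\mathsf s_j\omega-\mathsf c_j}{\mathsf c_j\omega+\mathsf s_j}+\cos\theta_j\log\omega\Big)=\frac{q\sin\theta_j}{z-x_j}.
\end{equation}
Summing over $j$ and using \eqref{norm}, we obtain
\[
\phi'(z)=q(z)M(z),\qquad M(z)=\sum_j\frac{\sin\theta_j}{z-x_j}.
\]
Note that $M(i)=-\sum_je^{i\theta_j}\sin^2\theta_j$, so $|M(i)|=\Omega$. Since $|x_j-i|=1/\sin\theta_j\geq1$, the triangle inequality gives
\begin{align}
-\Im M(z)&\geq\frac{\Lambda\,\Im z}{(1+|z-i|)^2},&&\Im z>0,\label{M1}\\
|M(z)-M(i)|&\leq2\Lambda|z-i|\leq2|M(i)|\,|z-i|,&&|z-i|\leq\tfrac12.\label{M2}
\end{align}

The contours we choose are the curves from $\pm i$ along which $q\,dz$ is imaginary. They do not depend on any parameter. For $z=\sinh(\alpha+i\alpha')$ with $\alpha>0$, we have $\Re\int_i^zq\,dz=\frac14(2\alpha+\sinh2\alpha\cos2\alpha')$. One such curve is therefore
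\[
\Big\{\sinh(\alpha+i\alpha'):\ \alpha>0,\ \ \tfrac\pi4<\alpha'<\tfrac\pi2,\ \ \cos2\alpha'=-\frac{2\alpha}{\sinh2\alpha}\Big\}.
\]
It leaves $i$ at angle $\pi/6$, stays in the first quadrant, and goes to infinity at angle $\pi/4$. Let $\Sigma_r$ be the union of this curve and its complex conjugate, and let
\[\Sigma_l=-\Sigma_r,\qquad \Sigma_0=[-i,i],\qquad \Sigma=\Sigma_r\cup\Sigma_l\cup\Sigma_0.\]
The complement of $\Sigma$ consists of a \emph{right} region containing $(0,\infty)$, a \emph{left} region containing $(-\infty,0)$, and two \emph{outer} regions, above $i$ and below $-i$. Subscripts $r,l,o$ denote boundary values from these regions. Let $U_\pm$ be the disks around $\pm i$ of an absolute radius $\delta<1/4$, to be fixed in Section \ref{sec:par}.

\begin{proposition}\label{prop:sign}
Outside $U_+\cup U_-$, we have $\Re\phi\geq c\Lambda(1+|z|)$ on $\Sigma_r$ and $\Re\phi\leq-c\Lambda(1+|z|)$ on $\Sigma_l$. On $\Sigma_0\setminus(U_+\cup U_-)$ we have, for every $j$,
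\begin{equation}\label{bandbound}
|e^{\phi_r(z)}|\leq e^{-c\Lambda}\min\{1,C|z-x_j|\}.
\end{equation}
The signs of $\Re\phi$ on $\Sigma_r,\Sigma_l$ and of $\Re\phi_r$ on $\Sigma_0$ persist inside $U_\pm\setminus\{\pm i\}$.
\end{proposition}
\begin{proof}
By symmetry we work in the upper half plane, and we orient the three curves away from $i$. Then $q\,dz=i|q\,dz|$ on $\Sigma_r$, while $q\,dz=-i|q\,dz|$ on $\Sigma_l$ and on the right side of $\Sigma_0$. So $d\,\Re\phi=-\Im M\,|q\,dz|$ on the first curve, and $d\,\Re\phi=\Im M\,|q\,dz|$ on the other two. Integrating \eqref{M1} gives all claims except for the factor $|z-x_j|$.

On the right side of $\Sigma_0$ we have $|\omega|=1$ and $\Re\omega\geq0$. Write $|e^{\phi_r}|$ as the product over $j$ of $e^{q\sin\theta_j}|\mathsf s_j\omega-\mathsf c_j|/|\mathsf c_j\omega+\mathsf s_j|$. By \eqref{oneatom}, the argument above applies to each factor separately and bounds it by $e^{-c\sin^3\theta_j}$. By \eqref{factor} and $|\mathsf c_j\omega+\mathsf s_j|\geq1$, the $j$-th factor is also at most $e|z-x_j|$.
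\end{proof}

\subsection{Transformation $Y\mapsto S$}

Let $K=2^n\diag\big(\prod\mathsf s_j,(-1)^n\prod\mathsf c_j\big)$, and define
\begin{equation}\label{S}
S=K\times\begin{cases}
(\mathbf e/E_1,\ \mathbf b/E_2)&\text{in the right region},\\
(\mathbf a/E_1,\ \mathbf b/E_2)&\text{in the outer regions},\\
(\mathbf a/E_1,\ \mathbf e/E_2)&\text{in the left region}.
\end{cases}
\end{equation}
Since $\mathbf e/\Pi$ is entire, the zeros of $E_1,E_2$ produce no poles, even if some $x_j$ lies on $\Sigma_0$. In particular, the band need not separate the $a_i$ from the $b_j$. The identity $\mathbf e=\mathbf a+\mathbf b$ gives the following conditions.

\subsubsection*{RH problem for $S$}
\begin{itemize}
\item[(S1)] $S$ is analytic and bounded in $\C\setminus\Sigma$.
\item[(S2)] On $\Sigma_r$, $\Sigma_l$ and $\Sigma_0$ respectively,
\[
S_r=S_o\begin{pmatrix}1&0\\e^{-\phi}&1\end{pmatrix},\qquad
S_l=S_o\begin{pmatrix}1&e^{\phi}\\0&1\end{pmatrix},\qquad
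S_l=S_r\begin{pmatrix}e^{\phi_r}&1\\-1&0\end{pmatrix}.
\]
\item[(S3)] $S(z)=I+O(1/z)$ as $z\to\infty$.
\end{itemize}

\section{Construction of parametrices}\label{sec:par}

\subsection{The global parametrix}
Let $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $P^\infty(z)=\exp\big(-\frac12\arctan(1/z)\,\mathsf J\big)$. This matrix is analytic off $\Sigma_0$, tends to $I$ at infinity, and satisfies $P^\infty_l=P^\infty_r\mathsf J$. Its logarithmic derivative is off-diagonal. Moreover,
\begin{equation}\label{conj}
P^\infty\sigma_3(P^\infty)^{-1}=\frac{V}{q},\qquad P^\infty\sigma_1(P^\infty)^{-1}=\frac{z\sigma_1-\sigma_3}{q},\qquad V(z):=z\sigma_3+\sigma_1 .
\end{equation}

\subsection{Local Airy parametrices}
In $U_+$ we take the branch $\phi=\int_i^zqM\,dz$. By \eqref{M2},
\begin{equation}\label{philocal}
\phi(z)=\tfrac23M(i)\,q(z)(z-i)\big(1+O(z-i)\big),
\end{equation}
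where the last factor is analytic and the implied constant is absolute. Define $\eta(z)$ by $\phi=-\frac43\eta^{3/2}$. For a small absolute $\delta$, the map $\eta$ is conformal on $U_+$, $\arg\eta$ increases along $\partial U_+$, and $c\Omega\leq|\phi|\leq C\Omega$ on $\partial U_+$.

We choose the branch with $|\arg\eta|<\pi/3$ on the right side of $\Sigma_0$, and continue $\arg\eta$ counterclockwise. By the signs in Proposition \ref{prop:sign}, $\arg\eta$ stays within $\pi/3$ of $2\pi/3$ on $\Sigma_r$, and within $\pi/3$ of $4\pi/3$ on $\Sigma_l$.

With $\varpi=e^{2\pi i/3}$, put $y_0=\Ai(\eta)$, $y_1=-\varpi\Ai(\varpi\eta)$, $y_2=-\bar\varpi\Ai(\bar\varpi\eta)$ and $\mathbf y_j=(y_j,dy_j/d\eta)^T$. Then $\mathbf y_0=\mathbf y_1+\mathbf y_2$. Let $\mathcal A$ equal $(\mathbf y_0,\mathbf y_2)$, $(\mathbf y_1,\mathbf y_2)$ and $(\mathbf y_1,\mathbf y_0)$ in the right, outer and left regions, and set
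\[
P=2\sqrt\pi\,P^\infty\begin{pmatrix}1&i\\-1&i\end{pmatrix}^{-1}\eta^{\sigma_3/4}\,\mathcal A\,e^{-\phi\sigma_3/2}.
\]
The factor in front of $\mathcal A$ is analytic in $U_+$. Comparing with \eqref{S}, we see that $P$ has the jumps (S2). In $U_-$ we put $P(z)=\overline{P(\bar z)}$.

\begin{lemma}\label{lem:match}
On $\partial U_+$ we have $P(P^\infty)^{-1}=I+\Delta+O(\Lambda^{-2})$, where
\[\Delta=-\frac{V+6i(z\sigma_1-\sigma_3)}{36\,q\phi}=O(\Lambda^{-1}).\]
\end{lemma}
\begin{proof}
Suppose first that $\arg\eta$ lies in $[0,\frac{2\pi}3]$, $[\frac{2\pi}3,\frac{4\pi}3]$ or $[\frac{4\pi}3,2\pi]$, according as $z$ is in the right, outer or left region. The expansions of $\Ai$ and $\Ai'$ then give, uniformly,
\[(P^\infty)^{-1}P=I-\frac{\sigma_3+6i\sigma_1}{36\phi}+O(\phi^{-2}).\]
Any other point of $\partial U_+$ lies on an arc between $\Sigma$ and the corresponding ray $\arg\eta\in\frac{2\pi}3\mathbb Z$. There the relation $\mathbf y_0=\mathbf y_1+\mathbf y_2$ gives the same expansion, up to a factor $I+O(e^{-|\Re\phi|})$. Now $|\Re\phi|=|\phi|\,|\cos(\frac32\arg\eta)|$, and on such an arc the last factor is smallest at the endpoint on $\Sigma$. Since $|\phi|$ is comparable to $\Omega$ on the whole circle, Proposition \ref{prop:sign} gives $|\Re\phi|\geq c\Lambda$ on the arc. We conclude by \eqref{conj} and $\Omega\geq\Lambda$.
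\end{proof}

\subsection{The transformation $S\mapsto R$}
Let $R=SP^{-1}$ in $U_\pm$ and $R=S(P^\infty)^{-1}$ elsewhere. We extend $\Delta$ to $U_-$ by conjugation and orient $\partial U_\pm$ clockwise.

\subsubsection*{RH problem for $R$}
\begin{itemize}
\item[(R1)] $R$ is analytic off $\Sigma_R=\partial U_+\cup\partial U_-\cup(\Sigma\setminus(U_+\cup U_-))$.
\item[(R2)] $R_+=R_-J_R$, where $J_R=I+\Delta+O(\Lambda^{-2})$ on the circles, and $J_R=I+O(e^{-c\Lambda(1+|z|)})$ on the rest of $\Sigma_R$. On $\Sigma_0$ we have more precisely $J_R=I+O(e^{\phi_r})$.
\item[(R3)] $R(z)=I+R_1/z+O(z^{-2})$ as $z\to\infty$.
\end{itemize}
The contour is fixed, so small norm theory \cite{Deift} applies for $\Lambda\geq\Lambda_0$, with $\Lambda_0$ absolute. It gives $\|R_--I\|_{L^2(\Sigma_R)}=O(\Lambda^{-1})$. Outside the disks, we thus have
\begin{equation}\label{Rexp}
R(z)=I+R^{(1)}(z)+\frac1{2\pi i}\int_{\Sigma_R}\frac{\Xi(y)\,dy}{y-z},\qquad
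\int_{\Sigma_R}(1+|y|)^3|\Xi(y)|\,|dy|=O(\Lambda^{-2}).
\end{equation}
Here $R^{(1)}$ is the sum of the principal parts of $\Delta$ at $\pm i$, and $\Xi=R_-(J_R-I)-\Delta 1_{\partial U_+\cup\partial U_-}$. In particular $R_1=O(\Lambda^{-1})$. Also $\det R=1$.

The differential identities will involve $R$ only through the function
\[
h(x)=(1+x^2)\tr\big(R^{-1}(x)R'(x)V(x)\big)+x\tr(R_1\sigma_3).
\]

\begin{proposition}\label{prop:h}
There is a number $h_\infty$, independent of $j$, such that for every $x_j\neq0$,
\[
h(x_j)=h_\infty-2\Re\frac{i}{4M(i)(x_j-i)}+O\Big(\frac{\sin\theta_j}{\Lambda^2|\cos\theta_j|^{1/2}}\Big).
\]
\end{proposition}
\begin{proof}
Define $h^{(1)}$ like $h$, with $R^{-1}R'$ replaced by $(R^{(1)})'$ and $R_1$ by the $1/z$ coefficient $R_1^{(1)}$ of $R^{(1)}$. This function is rational and bounded at infinity, with poles only at $\pm i$. Its principal part at $i$ is that of
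\[
q^2\tr(\Delta'V)=\frac1{18}\Big(\frac{q^4M}{\phi^2}-\frac{6iq}{\phi}\Big).
\]
By \eqref{philocal} and $q^2\sim2i(z-i)$, this principal part is
\[\frac1{18}\Big(\frac{9i}2-9i\Big)\frac1{M(i)(z-i)}=-\frac{i}{4M(i)(z-i)}.\]
The principal part at $-i$ is its conjugate. It remains to estimate $h-h^{(1)}$.

For real $|x|\geq1$, the distance from $x$ to $\Sigma_R$ is at least $c|x|$. Hence \eqref{Rexp} gives
\[R^{-1}R'-(R^{(1)})'=B_2x^{-2}+B_3x^{-3}+O(\Lambda^{-2}x^{-4}),\]
where $B_2=R_1^{(1)}-R_1$ and $B_3$ are $O(\Lambda^{-2})$ and do not depend on the sign of $x$. The terms linear in $x$ cancel in $h-h^{(1)}$. What remains is a constant of size $O(\Lambda^{-2})$ plus $O(\Lambda^{-2}|x|^{-1})$, and $|x|^{-1}\leq\sqrt2\sin\theta(x)$.

For $0<|x_j|<1$, only $\Sigma_0$ can be close to $x_j$. By \eqref{bandbound} and the Cauchy-Schwarz inequality, its contribution to $R(x_j)$ is $O(e^{-c\Lambda})$, and its contribution to $R'(x_j)$ is at most
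\[Ce^{-c\Lambda}\,\|(y-x_j)^{-1}\|_{L^2(\Sigma_0)}=O(e^{-c\Lambda}|x_j|^{-1/2}).\]
So $(h-h^{(1)})(x_j)=O(\Lambda^{-2}|x_j|^{-1/2})$, which is the claimed bound.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\paragraph{The differential identities in terms of $R$.}
At infinity, $e^{-sz/2}E_1$ is a constant multiple of $z^n\big(1+(\frac s4-\frac12\sum\cot\frac{\theta_j}2)z^{-1}+\cdots\big)$. By Proposition \ref{prop:diff} and \eqref{S},
\begin{equation}\label{ds}
\partial_s\log D=\frac12\sum_j\cot\frac{\theta_j}2-\frac s4-\frac12\tr(R_1\sigma_3).
\end{equation}
Inside $\Gamma$, the second column of $Y$ is parallel to $\mathbf h=\mathbf e/\Pi$. Therefore
\[(Y^{-1}Y')_{11}=\frac{\det(\mathbf a',\mathbf h)}{\det(\mathbf a,\mathbf h)}-\frac s2.\]
At $x_j$ we may replace $\mathbf a$ by $\mathbf b$ in this ratio, since $\mathbf a+\mathbf b=\Pi\mathbf h$. By \eqref{S}, the ratio equals $(S^{-1}S')_{11}+E_1'/E_1$ if $x_j<0$, and $(S^{-1}S')_{22}+E_2'/E_2$ if $x_j>0$. We have $q(x_j)=-1/\sin\theta_j$ in the first case and $q(x_j)=1/\sin\theta_j$ in the second. Using \eqref{conj} and $\omega'=\omega/q$, we find in both cases
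\begin{multline}\label{dx}
\partial_{x_j}\log D=\frac s2(1+\cos\theta_j)-n\sin\theta_j\cos\theta_j-\frac{\sin^2\theta_j}2\sum_l\tan\frac{\theta_j-\theta_l}2\\
+\frac{\sin\theta_j}2\tr(R^{-1}R'V)(x_j).
\end{multline}

\paragraph{Deformation of the parameters.}
For $0\leq y\leq1$, define $\theta_j(y)\in(0,\pi)$ by $\cos\theta_j(y)=y\cos\theta_j$, and define $x_j(y)$ and $s(y)$ by \eqref{norm}. The endpoint stays at $i$, and $\Lambda(y)\geq\Lambda(1)=\Lambda$. For $y>0$ the order of the $x_j$ is preserved, so $D\neq0$. An $x_j$ that equals $0$ does not move. Along this path,
\[
dx_j=-\frac{d\theta_j}{\sin^2\theta_j},\qquad ds=\sum_j\cos\theta_j\,d\theta_j,\qquad \sum_j\sin\theta_j\,d\theta_j=0 .
\]
Thus \eqref{ds} and \eqref{dx} combine to $d\log D=d\mathcal G-\frac12\sum_jh(x_j)\sin\theta_j\,d\theta_j$, where
\[
\mathcal G=\frac s2\sum_j\cot\frac{\theta_j}2-\frac{s^2}8+n\sum_j\log\sin\theta_j-\sum_{j<l}\log\cos\frac{\theta_j-\theta_l}2 .
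\]
We insert Proposition \ref{prop:h}. The constant $h_\infty$ drops out. We have $1/(x_j-i)=e^{i\theta_j}\sin\theta_j$ and
\[
-dM(i)=\sum_j\big(2\sin\theta_j+3ie^{i\theta_j}\sin^2\theta_j\big)d\theta_j=3i\sum_je^{i\theta_j}\sin^2\theta_j\,d\theta_j .
\]
So the explicit term in Proposition \ref{prop:h} contributes $-\frac1{12}d\log\Omega$, and
\begin{equation}\label{patherror}
\Big|\frac d{dy}\Big(\log|D|-\mathcal G+\frac{\log\Omega}{12}\Big)\Big|\leq\frac{C}{\Lambda(y)^2}\sum_j\frac{\sin\theta_j(y)\,|\cos\theta_j(1)|}{|\cos\theta_j(y)|^{1/2}} .
\end{equation}
Note that $-\Lambda'(y)=3\sum_j\sin\theta_j(y)|\cos\theta_j(y)\cos\theta_j(1)|$. The terms of the sum in \eqref{patherror} with $|\cos\theta_j(y)|\geq\frac12$ therefore add up to at most $-C\Lambda'(y)$. Each other term is at most $Cy^{-1/2}\sin^3\theta_j(y)$. The integral of \eqref{patherror} is consequently bounded by
\[
C\int_0^1\Big(\frac{-\Lambda'(y)}{\Lambda(y)^2}+\frac{y^{-1/2}}{\Lambda(y)}\Big)dy\leq\frac{3C}{\Lambda}.
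\]

At $y=0$, all $x_j$ vanish, $s=\Omega=2n$ and $\mathcal G=\frac32n^2$. The entries of $D$ are then $s^{2n-1-j-l}/(2n-1-j-l)!$. The classical evaluation of this determinant and the asymptotics of the Barnes $G$-function give
\[
\log|D|=\log\Big((2n)^{n^2}\prod_{l=0}^{n-1}\frac{l!}{(n+l)!}\Big)=\frac32n^2-n^2\log2-\frac1{12}\log\frac n2+\zeta'(-1)+O(n^{-2}).
\]
Since $\Lambda\leq2n$, we conclude that at $y=1$,
\begin{equation}\label{Dasym}
\log|D|=\mathcal G-n^2\log2-\frac1{12}\log\frac\Omega4+\zeta'(-1)+O(\Lambda^{-1}).
\end{equation}

\paragraph{Identification of the leading term.}
Put $\epsilon_j=1$ for $j\leq n$ and $\epsilon_j=-1$ for $j>n$. Write $\tau_j=\tau(x_j)$ and $T=\sum\epsilon_j\tau_j$. We use the identities
\[\cot\tfrac\theta2-2\cot\theta=\tan\tfrac\theta2,\qquad x_l-x_j=\frac{\sin(\theta_j-\theta_l)}{\sin\theta_j\sin\theta_l}.\]
We also use that $(1+\tau_j\tau_l)/\sqrt{(1+\tau_j^2)(1+\tau_l^2)}$ equals $\cos\frac{\theta_j-\theta_l}2$ if $\epsilon_j=\epsilon_l$, and $|\sin\frac{\theta_j-\theta_l}2|$ otherwise. As $\sum\epsilon_j=0$, these give
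\begin{equation}\label{ident}
\mathcal G-n^2\log2-s\sum_jb_j+\sum_{i,j}\log(b_j-a_i)=\frac{sT}2-\frac{s^2}8-\frac12\sum_{j,l}\epsilon_j\epsilon_l\log(1+\tau_j\tau_l).
\end{equation}
The constraints \eqref{norm} can be written as
\[\sum_j\frac{\epsilon_j\tau_j^3}{1+\tau_j^2}=T-\frac s2,\qquad \sum_j\frac{\epsilon_j\tau_j^4}{1+\tau_j^2}=\sum_j\epsilon_j\tau_j^2.\]
Hence the rational terms of $k$ contribute $\frac12(T-\frac s2)^2-\frac12T^2=\frac{s^2}8-\frac{sT}2$ to \eqref{F}, and the right side of \eqref{ident} is $-F(s)$. With Lemma \ref{lem:hankel} and \eqref{Dasym}, this proves the theorem for $t=0$, $m=n$.

For later use, we undo the normalization $p=i$ in \eqref{ds} and record that
\begin{equation}\label{f}
\partial_s\log Q_2(s)=f(s)+O(v/\Lambda),\qquad f:=\frac v2\int\frac{|\tau|^3}{1+\tau^2}\,d\rho=\int\frac{(r-d)^2}{4r}\,d\rho .
\end{equation}

\paragraph{General parameters.}
If $t=0$ and $m\neq n$, we make $X$ square by adding parameters $a_i\to-\infty$ or $b_j\to+\infty$. The new entries of $X$ tend to $0$. So do the contributions of the new parameters to $\Phi,\Psi,F,\Lambda,\Omega$.

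If $t>0$, we replace $tA+\sqrt tG$ by the contribution of $N$ extra columns of $X$ with $b_j=B:=\sqrt{N/t}$, and we replace $s$ by $s+tB$. By the central limit theorem, that contribution minus $tB\,I$ converges in law to $tA+\sqrt tG$ as $N\to\infty$. Locally uniformly in $p$,
\[
\frac N{|B-p|}-tB\to tu,\qquad N(1-\cos\theta(B))\to\frac{tv^2}2,\qquad Ne^{i\theta(B)}\sin^2\theta(B)\to tv^2 .
\]
The contributions of the extra columns to $\Lambda$ and $F$ are $O(NB^{-3})$, because $k=O(|\tau\tau'|^3)$ for small $\tau\tau'$.

In both limits, $p$ converges by stability, and the distribution function converges because $\lambda_{\max}(H)$ has no atom at $s$. The constants are absolute, so the estimate passes to the limit after enlarging $\Lambda_0$. \qed

\section{Proof of Theorem \ref{thm:ldp} and Corollary \ref{cor:order}}\label{sec:ldp}

\paragraph{Proof of \eqref{Fint}.}
Take first $t=0$, $m=n$. Repeat every parameter $N$ times and replace $s$ by $Ns$. This leaves $p$ unchanged, multiplies $F$ by $N^2$, and multiplies $f,\Lambda,\Omega$ by $N$. Comparing Theorem \ref{thm:sharp} with the integral of \eqref{f} as $N\to\infty$, we get
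\[F(s_1)-F(s_2)=\int_{s_1}^{s_2}f(s)\,ds.\]
This identity extends to all $(\mu,\nu,t)$ by the two limits just described, homogeneity, and weak approximation of the measures. As a function of $(u,v)$, the last integral in \eqref{f} satisfies
\[f_u=\tfrac12\Psi-\tfrac14v^2\Phi_u,\qquad f_v=-\tfrac14v^2\Phi_v .\]
On the curve $\Psi=0$, we obtain $F''=-f'=v^2/4$.

It remains to show that $f$ and $F$ tend to $0$ as $s\uparrow s_*$. By Proposition \ref{prop:p}, $v|\tau|=r-d\to0$ uniformly on $\supp\rho$. This gives $f\to0$. With $\varsigma=\tau^2/(1+\tau^2)$ and $\varsigma'=\tau'^2/(1+\tau'^2)$, we can write
\[k=\log(1+\tau\tau')-\tau\tau'+\tau\tau'\varsigma\varsigma'+\tfrac12(\tau^2\varsigma'+\tau'^2\varsigma-\varsigma\varsigma').\]
It follows that
\begin{equation}\label{kbound}
|k(\tau,\tau')|\leq C\big(|\tau|^2|\varsigma'|+|\tau'|^2|\varsigma|\big),
\end{equation}
both for real $\tau,\tau'$ with $\tau\tau'\geq-\frac12$, and for complex $\tau,\tau'$ with arguments in $[-\frac\pi6,\frac\pi6]$. The limit of $p$ is at positive distance from at least one of $\supp\mu$ and $\supp\nu$ (the latter may be empty), and $\tau=O(v)$ there. So $\tau\tau'\to0$ uniformly on $\supp\mu\times\supp\nu$, and $\Psi=0$ gives $\int\varsigma\,d\rho=O(v^2)$. Therefore $|F|\leq Cv^2\int\tau^2d\rho\to0$.

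\paragraph{Complex matrices.}
Let $s_-<s<s_*$. By stability, the endpoint associated with $Q_2(ns)$ converges to the endpoint of the limiting data. Hence $\Lambda/n$ and $\Omega/n$ have positive limits, and the exponent in Theorem \ref{thm:sharp} is $n^2(F(s)+o(1))$. For $s\geq s_*$, the claim follows from the monotonicity of $Q_2$ and the fact that $F(s)\to0$ as $s\uparrow s_*$.

\paragraph{Real matrices.}
We show that the limit exists for $\beta=1,2$ and is proportional to $\beta$. We use two known results.

The first is the theorem of Guionnet and Zeitouni \cite{GZ}, see also \cite{BGH}. Let $B_N,C_N$ be real diagonal matrices of size $N$ whose spectral measures converge weakly, with $\|B_N\|$ and $\frac1N\tr C_N^2$ bounded. Then
\[\frac2{\beta N^2}\log\int e^{\frac{\beta N}2\tr(B_NUC_NU^*)}\,dU\]
has a limit that depends only on the two limiting measures. The limit is the same for Haar measure on $O(N)$ with $\beta=1$ and on $U(N)$ with $\beta=2$.

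The second concerns the undeformed law $\mathbb P_0$, for which $a_i=0$ and $b_j=1$. Under $\mathbb P_0$, the spectral measure $L_n$ of $H/n$ satisfies a large deviation principle at speed $n^2$ with rate $\frac\beta2I_0$, where $I_0$ is a logarithmic energy in an external field and does not depend on $\beta$. The same holds for the eigenvalue density restricted to a compact interval, with $I_0$ restricted to measures on that interval \cite{BG,HP}. In case (W) with $m<n$, this is applied to the non-zero eigenvalues.

With $B=\diag(b_1,\ldots,b_m)$, the density of our model with respect to $\mathbb P_0$ is
\[
e^{\frac\beta2\tr AH-\frac{\beta n}4\tr A^2}\ \ \text{in case (G)},\qquad
e^{\frac\beta2(\tr AXX^*+\tr(1-B)X^*X)}\prod_{i,j}(b_j-a_i)^{\beta/2}\ \ \text{in case (W)}.
\]
Averaging over eigenvectors, or over left and right singular vectors, produces one or two spherical integrals. Thus
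\[Q_\beta(ns)=\mathbb E_0\Big[1_{\{\supp L_n\subset(-\infty,s]\}}\,e^{\frac\beta2n^2J_{n,\beta}(L_n)}\Big].\]
Let $\mathcal K_L$ be the compact set of probability measures with second moment at most $L$. By the first result, $J_{n,\beta}$ converges along every convergent sequence in $\mathcal K_L$ to a functional $J$ that does not depend on $\beta$. So the convergence is uniform on $\mathcal K_L$, and $J$ is continuous there.

For large $L$, the contribution of $L_n\notin\mathcal K_L$ is zero in case (W). In case (G) it is at most $e^{-cLn^2}$, by the Gaussian tail of the entries. Varadhan's lemma now gives
\[
\limsup_{n\to\infty}\frac1{n^2}\log Q_\beta(ns)\leq\frac\beta2\sup\,(J-I_0),
\]
where the supremum is over measures on $(-\infty,s]$ with finite second moment. Restricting all eigenvalues to a compact interval gives the matching lower bound, with the supremum taken over compactly supported measures. The two suprema agree, since $J$ and $I_0$ converge when a measure with finite $I_0$ is conditioned on $[-L,s]$ and $L\to\infty$. Hence the limit for $\beta=1$ is half of the limit for $\beta=2$. \qed

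\paragraph{Proof of Corollary \ref{cor:order}.}
In part 1, $p\to z_*$. Expanding \eqref{endpoint}, we get
\[\Psi=\tfrac12v^2\xi'(u)+O(v^4),\qquad \Phi=\xi(u)-\tfrac14v^2\xi''(u)+O(v^4).\]
So $u=z_*+O(v^2)$ and $v^2/4\sim(s_*-s)/\xi''(z_*)$. The claim follows from \eqref{Fint}.

In part 2, we may take $a_+=0$. Since $\xi'(0+)=\chi>0$, we have $p\to0$. By \eqref{rd} and dominated convergence, $\int_{|x|>2|p|}(1-d/r)\,d\mu\sim(1-\chi)v^2/2$. The equation $\Psi=0$ therefore reads
\begin{equation}\label{near}
\int_{|x|\leq2|p|}\Big(1-\frac dr\Big)d\mu\sim\frac{\chi v^2}2 .
\end{equation}
This gives $v^2=O(|p|^{\kappa+1})$, so $v=o(|u|)$. If $u$ were positive, the left side of \eqref{near} would be $O(v^2|p|^{\kappa-1})=o(v^2)$. Hence $u<0$, and after rescaling $x$ by $|u|$, \eqref{near} yields
\[\frac{v^2}4\sim\frac{c_0|u|^{\kappa+1}}{(\kappa+1)\chi}.\]
In $s-s_*=u+\int(r^{-1}-|x|^{-1})\,d\mu$, the region $|x|\leq2|p|$ contributes $O(|u|^\kappa\log(|u|/v))=o(|u|)$ to the integral. The remaining region contributes $(1-\chi+o(1))|u|$. So $s_*-s\sim\chi|u|$, and \eqref{Fint} again gives the claim. \qed

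\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

In this section, constants may depend on $\gamma$.

\paragraph{Reduction to Theorem \ref{thm:sharp}.}
Take $\beta=2$, $m=0$, $t=\gamma$ and $a_i=1-i$. By the double contour formula for the deformed GUE \cite{BH,CC}, the eigenvalues of $H-\log n$ have the kernel \eqref{crit} with $1/\Gamma(z)$ replaced by
\[n^{-z}z(z+1)\cdots(z+n-1)/(n-1)!.\]
This function converges to $1/\Gamma(z)$. On both contours, it and its reciprocal are bounded by $Ce^{C|z|\log(2+|z|)}$, uniformly in $n$. Because of the Gaussian factors, the kernels converge and are $O(e^{-x+x'/2})$ for $x,x'\geq s$. The Fredholm series then converge, so $Q_2(s+\log n)\to Q_\gamma^{\rm crit}(s)$.

The functions $\Phi-\log n$ and $\Psi$ converge locally uniformly. With $d_l=u+l$ and $r(d)=\sqrt{d^2+v^2}$, the limiting system is
\begin{equation}\label{infsys}
s=\gamma u+\lim_{n\to\infty}\Big(\sum_{l=0}^{n-1}\frac1{r(d_l)}-\log n\Big),\qquad
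\frac{\gamma v^2}2=\sum_{l\geq0}\Big(1-\frac{d_l}{r(d_l)}\Big).
\end{equation}
The relations \eqref{CR} still hold. So the second equation determines $u$ for every $v>0$, and then $s$ is strictly decreasing in $v$. We will see that $s\to-\infty$ as $v\to\infty$. By stability, Theorem \ref{thm:sharp} holds for $Q^{\rm crit}_\gamma(s)$, with $F,\Lambda,\Omega$ given by the convergent sums corresponding to $\mu=\sum_{l\geq0}\delta_{-l}$.

\paragraph{Expansion of the endpoint.}
Put $d_*=u-\frac12$, $\varrho=r(d_*)$ and $y=\varrho-d_*$, so that $d_*=\frac12(v^2/y-y)$. Comparing the second sum in \eqref{infsys} with an integral gives $y=\gamma v^2/2+O(1)$. Hence $\varrho$ and $-d_*$ both equal $\gamma v^2/4+O(1)$ as $v\to\infty$.

Each summand $\varphi(d)$ below is analytic in the strip $|\Im d|\leq v/2$ and in the disk $\mathcal D=\{|d-d_*|\leq|d_*|/2\}$. On these sets, $\tau(d)=(r(d)-d)/v$ has argument in $[-\frac\pi6,\frac\pi6]$. For $j\geq1$, the $L^1(d_*,\infty)$ norm of $\varphi^{(j)}$ is $O(v^{C-j})$, with $C$ independent of $j$. The midpoint Euler-Maclaurin formula of high order, together with Cauchy's estimates in $\mathcal D$, therefore gives
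\begin{equation}\label{EM}
\sum_{l\geq0}\varphi(d_l)=\int_{d_*}^\infty\varphi(x)\,dx+\frac{\varphi'(d_*)}{24}+O\Big(\varrho^{-3}\sup_{\mathcal D}|\varphi|+\varrho^{-10}\Big).
\end{equation}
For $\varphi=1/r$, both sides are regularized by subtracting $\log n$. Applied to \eqref{infsys}, this yields
\[
\frac{\gamma v^2}2=y-\frac{v^2}{24\varrho^3}+O(\varrho^{-3}),\qquad
s=\gamma u+\log\frac{2y}{v^2}+\frac1{24\varrho^2}+O(\varrho^{-3}).
\]
Substituting $u=\frac12+\frac12(v^2/y-y)$, we find $\sigma=\gamma^2v^2/4+1/(24\varrho^2)+O(\varrho^{-3})$. In particular $\varrho=\sigma/\gamma+O(1)$. With $\lambda=\tau(d_*)^2=y^2/v^2$, we obtain
\begin{equation}\label{vlam}
\frac{\gamma^2v^2}4=\sigma-\frac{\gamma^2}{24\sigma^2}+O(\sigma^{-3}),\qquad
\lambda=\sigma+\frac{\gamma^2}{8\sigma^2}+O(\sigma^{-3}).
\end{equation}
Moreover, $\sum_lv^2/r(d_l)^2=O(v)$, and about $2v$ of the $d_l$ lie in $[-v,v]$. Hence
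\begin{equation}\label{LO}
\Lambda\geq c\sigma^{1/2},\qquad \frac\Omega4=\frac\sigma\gamma\big(1+O(\sigma^{-1/2})\big).
\end{equation}

\paragraph{Expansion of $F$.}
Let
\[\varphi(d)=\sum_{l\geq0}k(\tau(d),\tau(d_l)),\qquad \tilde\varphi(d)=\int_{d_*}^\infty k(\tau(d),\tau(x))\,dx.\]
By \eqref{kbound}, both are $O(\varrho^2)$ on $\mathcal D$, while $k=O(\varrho)$ on $\mathcal D\times\mathcal D$. So \eqref{EM} gives $\varphi-\tilde\varphi=O(1)$ on $\mathcal D$, and $\varphi'(d_*)=\tilde\varphi'(d_*)+O(1/\varrho)$. We apply \eqref{EM} first to $2F=\sum_l\varphi(d_l)$ and then to $\int\varphi=\sum_l\tilde\varphi(d_l)$. The result is
\begin{equation}\label{FEM}
F=\frac12\int_{d_*}^\infty\tilde\varphi(x)\,dx+\frac{\tilde\varphi'(d_*)}{24}+O(\sigma^{-1}).
\end{equation}

In the variable $\tau\in(0,\sqrt\lambda)$, Lebesgue measure becomes $\frac v2(1+\tau^{-2})\,d\tau$. The integral of $k$ against $(1+\tau^{-2})(1+\tau'^{-2})\,d\tau\,d\tau'$ equals
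\[
\sum_{j\geq3}\frac{(-1)^{j-1}}j\lambda^{j-1}\Big(\frac\lambda{j+1}+\frac1{j-1}\Big)^2+\frac{\lambda^2}4-\frac{\lambda^3}{18}=\frac{\lambda^2}3 .
\]
This is checked coefficient by coefficient for $\lambda<1$, and the value $\lambda^2/3$ extends to all $\lambda>0$ by analyticity. By \eqref{vlam}, the first term of \eqref{FEM} is
\[
\frac{v^2\lambda^2}{24}=\frac{\sigma^3}{6\gamma^2}+\frac5{144}+O(\sigma^{-1}).
\]
For the second term, we integrate $\partial_\tau k$ over $\tau'$ and set $\tau=\sqrt\lambda$:
\begin{align*}
\tilde\varphi'(d_*)&=-\frac\lambda{1+\lambda}\Big[\frac\lambda2+1-\Big(1+\frac1\lambda\Big)\log(1+\lambda)+\frac{\lambda^2(3+\lambda)}{2(1+\lambda)^2}+\frac{\lambda^2}{3(1+\lambda)^2}\Big]\\
&=-\lambda-\frac56+\log\lambda+O\Big(\frac{\log\lambda}\lambda\Big).
\end{align*}
The constants cancel in \eqref{FEM}, and
\[
F=\frac{\sigma^3}{6\gamma^2}-\frac\sigma{24}+\frac{\log\sigma}{24}+O\Big(\frac{\log\sigma}\sigma\Big).
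\]
Inserting this and \eqref{LO} in Theorem \ref{thm:sharp} proves Theorem \ref{thm:crit}. \qed

\end{document}
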